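\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sym}{\Lambda[t]}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{t}}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\sk}{sk}

\title[Skew Pieri Rules, One Column at a Time]{Skew Pieri Rules for Hall--Littlewood Functions, One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the skew Pieri rules for Hall--Littlewood functions due to Konvalinka and Lauve. Multiplication by the generating series of the elementary symmetric functions is an ordered product of $t$-exponentials, one for each column of a Young diagram. Inverting the factors and reversing their order produces the one non-classical coefficient in the rules, with no sum to evaluate. Splitting the variables into two alphabets then gives all three rules at once.
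\end{abstract}

\maketitle

We work in $\sym$, the algebra of symmetric functions with coefficients in $\mathbb{Q}(t)$. The Hall--Littlewood functions $P_\lambda$ form a basis of it, which becomes the Schur basis $s_\lambda$ at $t=0$. Three families of multipliers will concern us: the elementary functions $e_r=s_{1^r}=P_{1^r}$, the complete functions $s_r$, and the functions $q_r=(1-t)P_r$ (with $q_0=1$).

\medskip

Two of these have classical Pieri rules \cite[Ch.~III, (3.2) and (5.7)]{Mac}:
\begin{align}
 P_\lambda\,e_r&=\sum_{|\lambda^+/\lambda|=r}\vs_{\lambda^+/\lambda}(t)\,P_{\lambda^+}\,,\label{e: vs}\\
 P_\lambda\,q_r&=\sum_{|\lambda^+/\lambda|=r}\hs_{\lambda^+/\lambda}(t)\,P_{\lambda^+}\,.\label{e: hs}
\end{align}
The polynomials $\vs$ and $\hs$ are supported on vertical and horizontal strips. Section~\ref{s: prelim} defines them, along with the polynomial $\sk$ in the rule for the third family \cite[Lemma~4.1]{Kir}, \cite[Theorem~1]{KL}.

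\begin{theorem}\label{thm: P.s}
Every partition $\lambda$ and integer $r\ge0$ satisfy
\[
 P_\lambda\,s_r=\sum_{|\lambda^+/\lambda|=r}\sk_{\lambda^+/\lambda}(t)\,P_{\lambda^+}\,.
\]
\end{theorem}

Assaf and McNamara \cite{AM} discovered that the Pieri rule for Schur functions extends to skew shapes, provided that cells may also be removed from the inner partition, at the cost of a sign. Lam, Lauve and Sottile \cite{LLS} traced this to an identity in Hopf algebras. Konvalinka \cite{K} conjectured two Hall--Littlewood analogues, and Konvalinka and Lauve \cite[Theorems~2--4]{KL} proved both and added a third. These three rules are our subject. In each, $\mu\subseteq\lambda$ and $r\ge0$ are arbitrary, and $(\lambda^+,\mu^-)$ runs through the pairs of partitions with
\[
 \lambda^+\supseteq\lambda,\qquad \mu^-\subseteq\mu,\qquad |\lambda^+/\lambda|+|\mu/\mu^-|=r.
\]

\begin{theorem}\label{thm: e}
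Multiplication by $e_r=s_{1^r}=P_{1^r}$ is given by
\[
 P_{\lambda/\mu}\,e_r=\sum_{\lambda^+,\mu^-}(-1)^{|\mu/\mu^-|}\vs_{\lambda^+/\lambda}(t)\sk_{\mu/\mu^-}(t)\,P_{\lambda^+/\mu^-}\,.
\]
\end{theorem}

\begin{theorem}\label{thm: s}
Multiplication by $s_r$ is given by
\[
 P_{\lambda/\mu}\,s_r=\sum_{\lambda^+,\mu^-}(-1)^{|\mu/\mu^-|}\sk_{\lambda^+/\lambda}(t)\vs_{\mu/\mu^-}(t)\,P_{\lambda^+/\mu^-}\,.
\]
\end{theorem}

\begin{theorem}\label{thm: q}
Multiplication by $q_r$ is given by
\[
 P_{\lambda/\mu}\,q_r=\sum_{\lambda^+,\mu^-}\ \sum_{\mu^-\subseteq\nu\subseteq\mu}(-1)^{|\mu/\mu^-|}(-t)^{|\nu/\mu^-|}\hs_{\lambda^+/\lambda}(t)\vs_{\mu/\nu}(t)\sk_{\nu/\mu^-}(t)\,P_{\lambda^+/\mu^-}\,.
\]
\end{theorem}

A proof of these rules has two tasks: to establish the formula for $\sk$, and to pass from straight to skew shapes. In \cite{KL}, the first is done by evaluating a sum of products of $t$-binomial coefficients case by case, and the second by the Hopf identity of \cite{LLS}. Warnaar \cite{W} derived the rules, and their Macdonald analogues, from a $q$-binomial theorem for skew Macdonald polynomials and a $q$-Pfaff--Saalsch\"utz sum of Rains. He quotes the formula for $\sk$ from the literature, and traces its history back to the enumeration of subgroups of abelian $p$-groups. Jing and Liu \cite{JL} recently obtained the skew step from a Cauchy identity for dual Hopf algebras; there too, the coefficients must be evaluated separately. For the first task, the closest argument to ours is Kirillov's \cite[\S4.2]{Kir}, which starts from the formula for $\sk$ and verifies it through an inversion relation.

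\medskip

We also invert, but we factor the Pieri rule \eqref{e: vs} beforehand. \emph{Filling the columns of a skew shape from right to left gives $\vs$, and filling them from left to right gives $\sk$.} Theorem~\ref{thm: P.s} then says that the inverse of a product is the product of the inverses in the opposite order. The formula for $\sk$ comes out as a single term, so it need not be known in advance and there is no $t$-binomial sum to evaluate. The second task takes one three-line computation, which is a concrete form of the identity behind \cite{LLS,W,JL}. Besides \eqref{e: vs} and \eqref{e: hs}, we quote only the generating series \eqref{e: series} and the basic properties \eqref{e: split} of skew functions, all from \cite{Mac}.

\begin{remark}
The operators we use to fill columns are not new. At $t=0$ they are Fomin's Schur operators \cite{F}, whose ordered products give the Pieri rules for Schur functions. For general $t$ they are hopping operators of the $q$-boson model; see Tsilevich \cite{T} and Korff \cite{Ko}. In that setting \eqref{e: vs} is a Baxter operator \cite{DP}, and Baxter operators of the closely related $q$-Toda chain have been factored into quantum dilogarithms \cite{SS}. Our contribution is to use such a factorization to remove the computations from the proof of Theorems~\ref{thm: P.s}--\ref{thm: q}. No result of these papers is needed.
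\end{remark}

Section~\ref{s: prelim} contains the factorization and the proof of Theorem~\ref{thm: P.s}, and Section~\ref{s: skew} the passage to skew shapes. In Section~\ref{s: proofs} we read off the three rules, and also give a short proof of the uniqueness statement of \cite{KL}.

\section{Combinatorial Preliminaries}\label{s: prelim}

\subsection{Notation, and a factorization lemma}

Write $\lambda^c_j$ for the length of column $j$ of $\lambda$, and $m_j(\lambda)=\lambda^c_j-\lambda^c_{j+1}$. Put
\[
 (t)_k=(1-t)(1-t^2)\cdots(1-t^k)\qquad\text{and}\qquad \tbin{n}{k}=\frac{(t)_n}{(t)_k\,(t)_{n-k}}\quad(0\le k\le n).
\]
For $\mu\subseteq\lambda$, let $d_j=\lambda^c_j-\mu^c_j$ be the number of cells of $\lambda/\mu$ in column $j$. The shape is a \emph{horizontal strip} if every $d_j\le1$. It is a \emph{vertical strip} if no row contains two of its cells, that is, if $\lambda^c_j\le\mu^c_{j-1}$ for all $j\ge2$. Define
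\begin{align*}
 \hs_{\lambda/\mu}(t)&=\prod_{j:\ d_j=1,\ d_{j+1}=0}\bigl(1-t^{m_j(\lambda)}\bigr)&&\text{for horizontal strips,}\\
 \vs_{\lambda/\mu}(t)&=\prod_{j\ge1}\tbin{\lambda^c_j-\lambda^c_{j+1}}{d_j}&&\text{for vertical strips,}\\
 \sk_{\lambda/\mu}(t)&=\prod_{j\ge1}t^{\binom{d_j}{2}}\tbin{\lambda^c_j-\mu^c_{j+1}}{d_j}&&\text{for all skew shapes,}
\end{align*}
and let $\hs$ and $\vs$ vanish on all other shapes. (In \cite{KL}, the last binomial is written with the complementary lower entry $m_j(\mu)$.) From now on we omit the argument $t$.

\medskip

Euler's two $t$-exponentials are the formal power series
\[
 f(z)=\sum_{k\ge0}\frac{z^k}{(t)_k}\qquad\text{and}\qquad g(z)=\sum_{k\ge0}t^{\binom k2}\frac{z^k}{(t)_k}\,.
\]
Comparing coefficients gives $f(tz)=(1-z)f(z)$ and $g(z)=(1+z)g(tz)$. So $f(-z)g(z)$ is unchanged by $z\mapsto tz$, and is therefore constant. This is Euler's identity
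\begin{equation}\label{e: Euler}
 f(-z)\,g(z)=1.
\end{equation}

Fix $N$, and let $V$ be the quotient of $\sym$ by the ideal spanned by the homogeneous elements of degree greater than $N$. It has basis $\{P_\nu:|\nu|\le N\}$. For $1\le j\le N$, define a linear operator $A_j$ on $V$ by
\[
 A_jP_\nu=\bigl(1-t^{m_j(\rho)}\bigr)P_\rho
\]
if adding one cell to column $j$ of $\nu$ gives a partition $\rho$, and by $A_jP_\nu=0$ if it does not. Each $A_j$ raises degree by one, so it is nilpotent and may be substituted into power series. Every cell added to column $j$ increases $m_j$ by one, whence
\begin{equation}\label{e: power}
 \frac{A_j^k}{(t)_k}\,P_\nu=\tbin{\rho^c_j-\rho^c_{j+1}}{k}P_\rho
\end{equation}
if adding $k$ cells to column $j$ of $\nu$ gives a partition $\rho$. If it does not, then $A_j^kP_\nu=0$.

\begin{lemma}\label{l: columns}
For $|\mu|\le N$, the following identities hold in $V$:
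\begin{align*}
 f(A_1)f(A_2)\cdots f(A_N)\,P_\mu&=\sum_{\lambda\supseteq\mu}\vs_{\lambda/\mu}P_\lambda\,,\\
 g(A_N)\cdots g(A_2)g(A_1)\,P_\mu&=\sum_{\lambda\supseteq\mu}\sk_{\lambda/\mu}P_\lambda\,.
\end{align*}
\end{lemma}

\begin{proof}
Only $P_\lambda$ with $\lambda\supseteq\mu$ and $|\lambda|\le N$ can occur on the left; fix such a $\lambda$. Since $A_j$ changes only column $j$, just one term of each product can contribute to $P_\lambda$, namely the one that takes $A_j^{d_j}$ for every $j$.

The first product fills the columns from right to left. When column $j$ grows to length $\lambda^c_j$, its left neighbor (if any) still has length $\mu^c_{j-1}$, and its right neighbor already has length $\lambda^c_{j+1}$. So all steps give partitions exactly when $\lambda/\mu$ is a vertical strip. In that case, by \eqref{e: power}, column $j$ contributes $\tbin{\lambda^c_j-\lambda^c_{j+1}}{d_j}$.

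The second product fills the columns from left to right. Now the neighbors have lengths $\lambda^c_{j-1}$ and $\mu^c_{j+1}$. So every step gives a partition, and column $j$ contributes $t^{\binom{d_j}2}\tbin{\lambda^c_j-\mu^c_{j+1}}{d_j}$.
\end{proof}

\subsection{Inverting the Pieri rule}

The three families of multipliers have the generating series \cite[Ch.~I, \S2 and Ch.~III, (2.10)]{Mac}
\begin{equation}\label{e: series}
\begin{gathered}
 E(u)=\sum_{r\ge0} e_ru^r=\prod_i(1+ux_i),\qquad H(u)=\sum_{r\ge0} s_ru^r=\prod_i\frac1{1-ux_i}\,,\\
 Q(u)=\sum_{r\ge0} q_ru^r=\prod_i\frac{1-tux_i}{1-ux_i}\,.
\end{gathered}
\end{equation}
In $V$ these sums are finite, so we may set $u=\pm1$ there.

\begin{proof}[Proof of Theorem \ref{thm: P.s}]
Take $N=|\lambda|+r$. By \eqref{e: vs} and Lemma~\ref{l: columns}, the operator $f(A_1)\cdots f(A_N)$ is multiplication by $E(1)$. Each $A_j$ has degree one, so $f(-A_1)\cdots f(-A_N)$ is multiplication by $E(-1)$. By \eqref{e: Euler}, its inverse is $g(A_N)\cdots g(A_1)$, which must therefore be multiplication by $1/E(-1)=H(1)$. Apply this operator to $P_\lambda$, use Lemma~\ref{l: columns} again, and keep the terms of degree $N$.
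\end{proof}

\begin{remark}
Take the shape $(2,2)/(1)$. It cannot be filled from right to left, since column $2$ would become longer than column $1$. From left to right, the columns contribute $1+t$ and $t$. Thus $P_{(2,2)}$ has coefficient $0$ in $P_1e_3$ and coefficient $t+t^2$ in $P_1s_3$.
\end{remark}

\section{Two-Alphabet Perspective on Skew Functions}\label{s: skew}

Let $\{Q_\lambda\}$ be the basis dual to $\{P_\lambda\}$ for the Hall--Littlewood scalar product. The skew functions are defined by $\langle P_{\lambda/\mu},Q_\nu\rangle=\langle P_\lambda,Q_\mu Q_\nu\rangle$. For two sets of variables $x$ and $y$, they satisfy \cite[Ch.~III, \S5]{Mac}
\begin{equation}\label{e: split}
 P_\lambda(x,y)=\sum_\mu P_{\lambda/\mu}(x)\,P_\mu(y),\qquad P_{\lambda/\mu}=0\ \text{ unless }\mu\subseteq\lambda.
\end{equation}
We say that a series $F(u)\in\sym[[u]]$ has \emph{Pieri coefficients} $a$ if, for all $\lambda$,
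\[
 F(u)\,P_\lambda=\sum_{\lambda^+\supseteq\lambda}u^{|\lambda^+/\lambda|}\,a_{\lambda^+/\lambda}\,P_{\lambda^+}\,.
\]

\begin{proposition}\label{p: skew}
Let $F(u)=\prod_i\phi(ux_i)$, where $\phi$ is a power series over $\mathbb{Q}(t)$ with constant term $1$. Suppose that $F(u)$ has Pieri coefficients $a$ and that $1/F(-u)$ has Pieri coefficients $b$. Then, for $\mu\subseteq\lambda$,
\[
 F(u)\,P_{\lambda/\mu}=\sum_{\lambda^+\supseteq\lambda,\ \mu^-\subseteq\mu}u^{|\lambda^+/\lambda|}(-u)^{|\mu/\mu^-|}\,a_{\lambda^+/\lambda}\,b_{\mu/\mu^-}\,P_{\lambda^+/\mu^-}\,.
\]
\end{proposition}

\begin{proof}
Write $F[x]$ for $F(u)$ in the variables $x$. The product form of $F$ gives $F[x]=F[y]^{-1}F[x,y]$. Using in turn the rule for $F$ in the variables $(x,y)$, then \eqref{e: split}, then the rule for $1/F$ in the variables $y$, we find
\begin{align*}
 F[x]\,P_\lambda(x,y)
 &=F[y]^{-1}\sum_{\lambda^+}u^{|\lambda^+/\lambda|}a_{\lambda^+/\lambda}\,P_{\lambda^+}(x,y)\\
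 &=\sum_{\lambda^+,\mu^-}u^{|\lambda^+/\lambda|}a_{\lambda^+/\lambda}\,P_{\lambda^+/\mu^-}(x)\;F[y]^{-1}P_{\mu^-}(y)\\
 &=\sum_{\lambda^+,\mu^-}u^{|\lambda^+/\lambda|}a_{\lambda^+/\lambda}\,P_{\lambda^+/\mu^-}(x)\sum_{\mu\supseteq\mu^-}(-u)^{|\mu/\mu^-|}\,b_{\mu/\mu^-}\,P_\mu(y).
\end{align*}
Each power of $u$ receives finitely many nonzero terms. Now compare coefficients of $P_\mu(y)$; on the left, \eqref{e: split} gives $F[x]\,P_{\lambda/\mu}(x)$.
\end{proof}

\section{Proofs of the skew Pieri rules}\label{s: proofs}

\begin{proof}[Proof of Theorems \ref{thm: e}, \ref{thm: s} and \ref{thm: q}]
By \eqref{e: vs}, Theorem~\ref{thm: P.s} and \eqref{e: hs}, the series $E$, $H$ and $Q$ have Pieri coefficients $\vs$, $\sk$ and $\hs$. The products in \eqref{e: series} show that Proposition~\ref{p: skew} applies to each of them, with the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
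 F(u)&1/F(-u)&a_{\lambda^+/\lambda}&b_{\mu/\mu^-}\\ \hline
 E(u)&H(u)&\vs_{\lambda^+/\lambda}&\sk_{\mu/\mu^-}\\
 H(u)&E(u)&\sk_{\lambda^+/\lambda}&\vs_{\mu/\mu^-}\\
 Q(u)&E(u)H(-tu)&\hs_{\lambda^+/\lambda}&\sum_{\nu}(-t)^{|\nu/\mu^-|}\vs_{\mu/\nu}\sk_{\nu/\mu^-}
\end{array}
\]
For the last entry, multiply $P_{\mu^-}$ first by $H(-tu)$ and then by $E(u)$; the intermediate partition is $\nu$. Taking the coefficient of $u^r$ in Proposition~\ref{p: skew} gives the three theorems, one from each row.
\end{proof}

Konvalinka and Lauve also showed, using Littlewood--Richardson sequences, that no other coefficients of this product form will do. It suffices to know that $\sym$ is an integral domain.

\begin{theorem}\label{thm: unique}
Fix a row of the table. Let $\tilde a$ and $\tilde b$ assign a polynomial in $t$ to every skew shape, with $\tilde b_{\emptyset/\emptyset}=1$. If the identity of Proposition~\ref{p: skew} holds for all $\mu\subseteq\lambda$ with $\tilde a,\tilde b$ in place of $a,b$, then $\tilde a=a$ and $\tilde b=b$.
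\end{theorem}

\begin{proof}
The case $\mu=\emptyset$ gives $\tilde a=a$. Let $r\ge0$, and assume inductively that $\tilde b=b$ on shapes with fewer than $r$ cells. Fix $\mu$, and put $\delta_\nu=\tilde b_{\mu/\nu}-b_{\mu/\nu}$ for $\nu\subseteq\mu$ with $|\mu/\nu|=r$. Subtracting the two expansions of the coefficient of $u^r$, and using $a_{\lambda/\lambda}=1$, leaves
\[
 \sum_\nu\delta_\nu\,P_{\lambda/\nu}=0\qquad\text{for all }\lambda\supseteq\mu.
\]
Let $D=\sum_\nu\delta_\nu Q_\nu$. Pairing the last identity with $Q_\mu$ gives $\langle P_\lambda,DQ_\mu\rangle=0$ for $\lambda\supseteq\mu$. For all other $\lambda$, we have $\langle P_\lambda,DQ_\mu\rangle=\langle P_{\lambda/\mu},D\rangle=0$ by \eqref{e: split}. Hence $DQ_\mu=0$, so $D=0$ and every $\delta_\nu$ vanishes.
\end{proof}

\begin{remark}
The identity on which the original proof rests \cite[Lemma~5]{KL},
\[
 \sum_{\mu\subseteq\nu\subseteq\lambda}(-t)^{|\lambda/\nu|}\vs_{\lambda/\nu}\sk_{\nu/\mu}=\hs_{\lambda/\mu}\,,
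\]
was not used above. It now follows by comparing Pieri coefficients in $E(-tu)H(u)=Q(u)$.
\end{remark}

\end{document}
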